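\documentclass[a4paper]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Arr}{\mathcal{L}}
\newcommand{\Rec}{\textbf{Recognition}}
\newcommand{\Str}{\textbf{Stretchability}}

\title{Short Proofs for Intersection Graphs of\\ Rays and Grounded Segments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the two main theorems of Cardinal, Felsner, Miltzow, Tompkins, and Vogtenhuber on intersection graphs of rays and segments:
\begin{itemize}
\item grounded segments and downward rays define the same graphs, while rays, outer segments, and outer $1$-strings define strictly larger and larger classes, and
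\item recognizing grounded segment graphs, ray graphs, or outer segment graphs is $\exists\R$-complete, even when a $1$-string representation is supplied.
\end{itemize}
The reduction has one vertex per pseudoline, one vertex per cell, and $23$ further vertices. Its correctness rests on a lemma about four segments, which also gives both separations involving rays.
\end{abstract}

\section{Introduction}

A family of sets \emph{represents} a graph if the sets correspond to the vertices and two sets meet exactly when their vertices are adjacent. We study graphs represented by the following objects in the plane.

\paragraph*{Grounded and Outer Segments}
A \emph{grounded segment} has one endpoint on the $x$-axis and otherwise lies above it. An \emph{outer segment} has one endpoint on a fixed circle and otherwise lies inside it. That endpoint is the \emph{base point}, and the other is the \emph{tip}. Segments may touch, overlap, or share base points.

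\paragraph*{Rays and Strings}
A \emph{ray} is a closed halfline. It is \emph{downward} if its direction has a negative $y$-coordinate. Simple curves form a family of \emph{$1$-strings} if any two share at most one point and no three share a point. Grounded and outer $1$-strings are attached to a line or circle in the same manner as segments. We name each graph class after its objects.

\paragraph*{Containment and Separation}
Cardinal et al.~\cite{CFMTV} determined how these classes are related, answering questions of Cabello and Jej\v{c}i\v{c}~\cite{CJ}.

\begin{theorem}[\cite{CFMTV}]\label{thm:containment}
The graph classes satisfy:
\begin{enumerate}
\item grounded segments $=$ downward rays,
\item downward rays $\subsetneq$ rays,
\item rays $\subsetneq$ outer segments,
\item outer segments $\subsetneq$ outer $1$-strings,
\item outer $1$-strings $=$ grounded $1$-strings.
\end{enumerate}
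\end{theorem}

\paragraph*{The Class $\exists\R$ and Stretchability}
A problem is in $\exists\R$ if it reduces in polynomial time to deciding whether a Boolean combination of polynomial equations and inequalities with integer coefficients has a real solution.

A \emph{simple pseudoline arrangement} consists of the graphs of $n\ge3$ continuous functions $\R\to\R$, such that any two meet exactly once and cross there, and no three share a point. We number them from bottom to top at the far left. The \emph{local sequence} of a pseudoline lists the others in the order in which it crosses them. The arrangement is \emph{stretchable} if some arrangement of straight lines has the same local sequences. We use three classical results.
\begin{itemize}
\item Deciding whether a simple arrangement, given by its local sequences, is stretchable is $\exists\R$-complete (Mn\"ev~\cite{Mnev} and Shor~\cite{Shor}; see~\cite{Mat}).
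\item Some simple arrangement is not stretchable (Ringel~\cite{Ringel}).
\item A sweep turns the local sequences, in polynomial time, into a piecewise linear drawing of the arrangement, called a \emph{wiring diagram} (see~\cite{FG}).
\end{itemize}

\paragraph*{Computational Complexity Questions}
The problem $\Rec(\mathcal G)$ asks whether a given graph lies in the class $\mathcal G$. The problem $\Str(\mathcal G,\mathcal F)$ asks the same, but the input also contains a representation of the graph by objects of type $\mathcal F$.

\begin{theorem}[\cite{CFMTV}]\label{thm:hardness}
Each of these six problems is $\exists\R$-complete:
\begin{itemize}
\item \Rec(outer segments) and \Str(outer segments, outer $1$-strings),
\item \Rec(grounded segments) and\\ \Str(grounded segments, grounded $1$-strings),
\item \Rec(rays) and \Str(rays, outer $1$-strings).
\end{itemize}
\end{theorem}

\paragraph*{Previous Work and Motivation}
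Kratochv\'{\i}l and Matou\v{s}ek~\cite{KM} proved hardness for general segment graphs by forcing the order of the crossings along segments. The proof of Theorem~\ref{thm:hardness} in~\cite{CFMTV} also forces these orders. It replaces each pseudoline by three copies and $2(n-1)$ nested \emph{probes}, and attaches a long cycle to fix the position of every base point. Hoffmann, Miltzow, Weber, and Wulf~\cite{HMWW} use cycles and probes for unit segments and polylines.

Our reduction only records on which side of each line certain points lie. Each pseudoline becomes one segment. Each cell gets one probe, which meets the pseudolines below that cell, and the probes are pairwise disjoint. The difficulty is that a probe could miss a segment by passing around its end. We show that three extra segments prevent this for all probes and pseudolines at once. No order has to be imposed among the pseudolines or among the probes, so a cycle of length $20$ suffices for every input.

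The ingredients have the following sources, and all are proved below.
\begin{itemize}
\item Encoding an arrangement by points in its cells is taken from McDiarmid and M\"uller~\cite{MM} and Kang and M\"uller~\cite{KaM}. For segments, the construction in~\cite{MM} relies on the Order-forcing Lemma of~\cite{KM}.
\item Ordering base points by a cycle is due to~\cite{CFMTV}. Jel\'{\i}nek and T\"opfer~\cite{JT} gave a version with five cycle vertices per ordered vertex, and ordering gadgets for general outer strings appear in~\cite{AJKS,FHS}. We use the known fact that disjoint connected sets cannot alternate on the circle~\cite{Sinden,AJKS}, and claim no novelty for this step.
\item The four-segment configuration that we call a \emph{clamp} occurs in~\cite{CFMTV}, where it separates rays from outer segments. Our proof of that separation follows their idea. What we add is its use in the reduction and in the separation of downward rays from rays.
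\item The projective map in Lemma~\ref{lem:easy} is the one in~\cite{CFMTV}.
\end{itemize}

\paragraph*{Organization of the Paper}
Section~\ref{sec:prelim} contains the elementary inclusions and a criterion for stretchability. Section~\ref{sec:cycle} treats cycles and clamps. Section~\ref{sec:stretch} proves Theorem~\ref{thm:hardness} and the strictness in item~4 of Theorem~\ref{thm:containment}. Section~\ref{sec:rays} proves the strictness in items~2 and~3.

\section{Preliminaries}\label{sec:prelim}

\begin{lemma}\label{lem:easy}
Theorem~\ref{thm:containment} holds with $\subseteq$ in place of $\subsetneq$.
\end{lemma}

\begin{proof}
(1) The map $(x,y)\mapsto(x/y,-1/y)$ is a bijection from the open upper halfplane to the open lower one. Under it, grounded segments without their base points correspond to the downward rays in the lower halfplane. Omitting base points does not change the graph class. In one direction, lower the grounding line slightly and prolong the segments. In the other, raise it slightly and trim them.

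(2) This is immediate.

(3) Intersect the rays with any sufficiently large disk centered at the origin.

(4) Only degeneracies need attention. Lengthen the segments slightly at their tips, making the tips distinct. Segments on a common chord, say $[0,1]\times\{0\}$, may overlap. Replace $[0,\alpha]$ by the graph of $\varepsilon x\sqrt{(1-\alpha)/\alpha}$ and $[\beta,1]$ by that of $\varepsilon(1-x)\sqrt{\beta/(1-\beta)}$, over the same intervals. These two lines cross at an abscissa between $\alpha$ and $\beta$, so small $\varepsilon$ preserves all adjacencies and non-adjacencies. Now enlarge the disk slightly and prolong the segments to its boundary. Every intersection is then a proper crossing, and a small perturbation removes triple points.

(5) Apply a M\"obius map between the disk and the halfplane, choosing the point that corresponds to infinity away from the base points.
\end{proof}

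We identify a cell of a simple arrangement $\Arr$ with the set $\sigma\subseteq\{1,\dots,n\}$ of pseudolines below it. The local sequences determine these sets. Indeed, every cell borders some pseudoline $i$, and the set of pseudolines below $i$ starts as $\{1,\dots,i-1\}$ and gains or loses $j$ at the crossing with $j$. We need a converse.

\begin{lemma}[Cell Lemma]\label{lem:cell}
Suppose there are affine functions $f_1,\dots,f_n$ on $\R^2$ and a point $z_\sigma$ for every cell $\sigma$ of $\Arr$, such that $f_i(z_\sigma)>0$ for $i\in\sigma$ and $f_i(z_\sigma)<0$ for $i\notin\sigma$. Then $\Arr$ is stretchable.
\end{lemma}

\begin{proof}
Rotate the plane so that $z_{\{1,\dots,n\}}$ is vertically above $z_\emptyset$. Then each $f_i$ vanishes on a non-vertical line $\ell_i$ and is positive above it.

Consider three pseudolines $i,j,k$ of a simple arrangement, listed from bottom to top at the far left. Their cells are all subsets of $\{i,j,k\}$ except one. The missing set is $\{i,k\}$ if the crossings come in the order $ij,ik,jk$, and it is $\{j\}$ if they come in the opposite order. In both cases, the missing set identifies the middle element $j$.

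The points $z_\sigma$ show that $\ell_i,\ell_j,\ell_k$ have the seven cells of the corresponding triple of $\Arr$. So these lines form a simple arrangement with the same missing set, and hence the same middle element. As this holds for all triples, the order of the lines at the far left is $1,\dots,n$ or its reverse. In the second case, reflect in the $y$-axis. The missing sets now show that each triple has the same order of crossings as in $\Arr$. Thus the local sequences agree.
\end{proof}

\section{Cycles and Clamps}\label{sec:cycle}

Cyclic orders are understood up to reversal. We use the following standard consequence of the Jordan curve theorem.
\begin{quote}
$(\ast)$ If distinct points $p,q,p',q'$ lie on a circle in this cyclic order, then every path in the disk from $p$ to $p'$ meets every path in the disk from $q$ to $q'$.
\end{quote}

\begin{lemma}[Cycle Lemma]\label{lem:cycle}
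Let $c_0,\dots,c_{4k-1}$ be an induced cycle in a graph, where $k\ge2$. Let $V_0,\dots,V_{k-1}$ be possibly empty sets of other vertices, such that each vertex of $V_j$ has $c_{4j}$ as its unique neighbor on the cycle. In every outer segment representation, the base points of $V_0,\dots,V_{k-1}$ lie in disjoint arcs that appear in this cyclic order.
\end{lemma}

\begin{proof}
Indices are taken modulo $4k$. The segments $c_i$ with even $i$ are disjoint, so their base points $b_i$ are distinct. For even $i$, the connected sets
\[
c_i\cup c_{i+1}\cup c_{i+2}\qquad\text{and}\qquad c_{i+4}\cup c_{i+5}\cup\dots\cup c_{i-2}
\]
are disjoint, and the second contains all the even base points other than $b_i,b_{i+2}$. By $(\ast)$, the points $b_i$ and $b_{i+2}$ are consecutive among the even base points. Hence $b_0,b_2,b_4,\dots$ appear in this cyclic order.

For $v\in V_j$, the connected set $v\cup c_{4j}$ is disjoint from $c_{4j+2}\cup\dots\cup c_{4j-2}$. By $(\ast)$, the base point of $v$ lies in the open arc from $b_{4j-2}$ through $b_{4j}$ to $b_{4j+2}$. These are the required arcs.
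\end{proof}

A \emph{clamp} is a quadruple $(a,b,a',b')$ of outer segments, with distinct base points in this cyclic order, whose intersecting pairs are exactly $ab$, $aa'$, and $bb'$. Its \emph{mouth} is the arc between the base points of $a$ and $b$ that avoids those of $a'$ and $b'$.

Choose $o\in a\cap b$. The parts of $a$ and $b$ from their base points to $o$ form a path $\gamma$, which cuts the disk into two closed regions. The region containing the mouth is the \emph{wedge} of the clamp.

\begin{lemma}[Clamp Lemma]\label{lem:clamp}
The wedge of a clamp has an angle smaller than $180^\circ$ at $o$.
\end{lemma}

\begin{proof}
Otherwise the other region $U$ is convex, and so $(a\cup b)\cap U=\gamma$. The segment $a'$ starts in $U$ and meets $a$, and it can leave $U$ only through $\gamma$. Hence it meets $\gamma$. Since it misses $b$, it does so on $a$, strictly before $o$. Likewise, $b'$ meets $b$ strictly before $o$. We obtain a path joining the base points of $a$ and $a'$, and a disjoint path joining those of $b$ and $b'$. This contradicts $(\ast)$.
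\end{proof}

\section{Stretchability}\label{sec:stretch}

Let $\Arr$ be a simple arrangement of $n$ pseudolines. The graph $G_\Arr$ consists of a cycle $c_0,\dots,c_{19}$ and five groups of vertices:
\[
V_0=\{t'\},\quad V_1=\{s_1,\dots,s_n\},\quad V_2=\{p_\sigma:\sigma\text{ a cell of }\Arr\},\quad V_3=\{t\},\quad V_4=\{s'\}.
\]
We call the $p_\sigma$ \emph{probes}. Apart from the cycle edges, the edges are exactly these:
\begin{itemize}
\item $s_1,\dots,s_n,t$ form a clique,
\item $p_\sigma$ is adjacent to $s_i$ if and only if $i\in\sigma$,
\item $s'$ is adjacent to every $s_i$, and $t'$ is adjacent to $t$,
\item every vertex of $V_j$ is adjacent to $c_{4j}$.
\end{itemize}
This graph depends only on the local sequences of $\Arr$. See Figure~\ref{fig:reduction}.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=1.25]
\fill[black!10] (2.6,0)--(6.3,3.33)--(6.3,0)--cycle;
\draw[gray] (-0.4,0)--(8,0);
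\draw (2.6,0)--(7.5,4.41) node[right]{$s_1$};
\draw (2,0)--(7.5,3.3) node[right]{$s_2$};
\draw (1,0)--(7.5,2.925) node[right]{$s_3$};
\draw[very thick] (0,0) node[below]{$t'$}--(6.7,4.355);
\draw[very thick] (6.3,0) node[below]{$t$}--(6.3,4.6);
\draw[very thick] (7.2,0) node[below]{$s'$}--(7.2,4.6);
\foreach \x/\y in {3/0.48,3.3/0.91,3.6/1.7,4.25/1.41,4.7/0.8,5.4/2.28,6/2.325}
 {\draw[blue] (\x,0)--(\x,\y); \fill[blue] (\x,\y) circle (0.025);}
\node[below,blue] at (4.5,0) {probes};
\end{tikzpicture}
\caption{The graph $G_\Arr$ for $n=3$, without the cycle and not to scale. A probe that misses $s_1$ is trapped in the shaded region. The segments $s'$ and $t'$ force this region to be convex in every outer segment representation.}
\label{fig:reduction}
\end{figure}

\begin{lemma}\label{lem:sound}
If $G_\Arr$ is an outer segment graph, then $\Arr$ is stretchable.
\end{lemma}

\begin{proof}
Take a representation, and let $z_\sigma$ be the tip of $p_\sigma$. Fix $i$. By Lemma~\ref{lem:cycle}, $(s_i,t,s',t')$ is a clamp, and all probes have their base points in the interior of its mouth. Let $W_i$ be its wedge. By Lemma~\ref{lem:clamp}, some affine function $f_i$ vanishes on $s_i$ and is negative on $W_i\setminus s_i$. In particular, $f_i$ is negative at the base point of every probe.

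If $i\in\sigma$, then $p_\sigma$ meets $s_i$, so $f_i(z_\sigma)\ge0$. If $i\notin\sigma$, then $p_\sigma$ misses both $s_i$ and $t$. It therefore stays in $W_i\setminus s_i$, so $f_i(z_\sigma)<0$. Add a small positive constant to each $f_i$ and apply Lemma~\ref{lem:cell}.
\end{proof}

\begin{lemma}\label{lem:draw}
A grounded $1$-string representation of $G_\Arr$ can be computed in polynomial time. If $\Arr$ is stretchable, then $G_\Arr$ is a grounded segment graph.
\end{lemma}

\begin{proof}
We give coordinates for Figure~\ref{fig:reduction}. Start from a wiring diagram for the first claim, and from straight lines for the second. Pick a point $q_\sigma$ in each cell, with abscissae different from each other and from those of the crossings. Scale and shift horizontally so that these points and all crossings satisfy $7.5<x<8.5$.

Choose an integer $M\ge10$ such that $M/10$ bounds, in absolute value, the slopes of the pseudolines, their heights over $[0,17]$, and the heights of the $q_\sigma$. Apply the shear $(x,y)\mapsto(x,\,y+M(x-4))$, which preserves ``above'' and ``below''. Every pseudoline now has slopes at least $9$, and over $[0,17]$ it stays within vertical distance $M/10$ of the line $y=M(x-4)$. Define the following curves, all starting on the $x$-axis:
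\begin{itemize}
\item $s_i$ follows pseudoline $i$ up to $x=16.5$,
\item $p_\sigma$ is vertical and ends at $q_\sigma$,
\item $t$ and $s'$ are vertical, of height $13M$, at $x=12$ and $x=16$,
\item $t'$ is the segment from $(0,0)$ to $(13,13M)$.
\end{itemize}
The $s_i$ cross each other, $t$, and $s'$, and $s_i$ crosses $p_\sigma$ exactly when $i\in\sigma$. The vertical segments are pairwise disjoint. The segment $t'$ passes above the $s_i$ and the probes, crosses $t$, and ends before $s'$. For the cycle, take these grounded segments:
\begin{itemize}
\item for $j=0,2,\dots,16$, let $c_j$ run from $(j-1.5,\,0)$ to $(j+1.5,\,1)$,
\item for $j=1,3,\dots,15$, let $c_j$ be vertical, of height $1$, at $x=j$,
\item let $c_{17}$ and $c_{19}$ be vertical, of height $22M$, at $x=17$ and $x=-1$,
\item let $c_{18}$ run from $(-4,0)$ to $(18,22M)$.
\end{itemize}
Each $c_j$ crosses just its two neighbors on the cycle. The segments $c_{17},c_{18},c_{19}$ pass to the right of, above, and to the left of all five groups. The other cycle segments lie in the strip $0\le y\le1$. A curve of $V_j$ traverses this strip within $|x-4j|<1/2$, where the only cycle segment is $c_{4j}$. Being steeper than $c_{4j}$, it crosses it exactly once.

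Thus the curves represent $G_\Arr$. No two meet twice and no three share a point. For a wiring diagram, all coordinates can be computed in polynomial time. For straight lines, all the curves are segments.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hardness}]
A segment or ray is described by four real numbers. Being grounded, being outer for the unit circle, and meeting another such object are each expressed by a fixed quantifier-free formula. Hence all six problems are in $\exists\R$.

By Lemmas~\ref{lem:draw}, \ref{lem:easy}, and~\ref{lem:sound},
\begin{align*}
\Arr\text{ is stretchable}&\ \Rightarrow\ G_\Arr\in\text{grounded segments}\ \Rightarrow\ G_\Arr\in\text{rays}\\
&\ \Rightarrow\ G_\Arr\in\text{outer segments}\ \Rightarrow\ \Arr\text{ is stretchable}.
\end{align*}
So the three recognition problems are $\exists\R$-hard. Lemma~\ref{lem:draw} also supplies a grounded $1$-string representation. Prolonging its curves downward, disjointly, to an enclosing circle gives an outer one. This proves hardness of the other three problems.
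\end{proof}

If $\Arr$ is not stretchable, then $G_\Arr$ is an outer $1$-string graph but not an outer segment graph. This completes item~4 of Theorem~\ref{thm:containment}.

\begin{remark}
Deleting the cycle from $G_\Arr$ leaves the clique $V_1\cup V_3$ and the independent set $V_0\cup V_2\cup V_4$. Theorem~\ref{thm:hardness} therefore holds already for graphs that become split graphs after deleting $20$ vertices.
\end{remark}

\section{Rays and Segments}\label{sec:rays}

Both remaining separations come from clamps whose mouths cover the circle.

\begin{lemma}\label{lem:mouth}
Intersect a ray representation with a sufficiently large disk centered at the origin. Then the mouth of every clamp is shorter than a half circle. If the rays are downward, every mouth lies in the lower half of the circle.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:clamp}, a mouth is the arc inside an angle $\alpha<180^\circ$ formed by two of the rays. There are finitely many such angles, and the angular length of each arc tends to its $\alpha$ as the disk grows. For downward rays, both ends of the mouth lie in the lower half of a large circle, and hence so does the shorter arc between them.
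\end{proof}

\begin{theorem}[Rays $\subsetneq$ Outer Segments]\label{thm:outer}
Some outer segment graph is not a ray graph.
\end{theorem}

\begin{proof}
Number the vertices of an inscribed regular $16$-gon as $1,\dots,16$. Take the chords
\[
a=[8,3],\qquad b=[1,6],\qquad a'=[2,4],\qquad b'=[7,5],
\]
each based at its first endpoint and slightly shortened at the second. They form a clamp. Rotation by $180^\circ$ gives a second clamp, and the two mouths cover the circle.

Let $k$ be a large multiple of $16$. Place equally spaced points $w_0,\dots,w_{4k-1}$ on the circle, with $w_0$ a vertex of the $16$-gon. Let $c_j$ be the chord cutting off the arc centered at $w_j$ whose length is $1.5$ times the spacing, slightly shortened at one end. These segments form an induced cycle. For large $k$, none of the chords cuts off a tip of the eight clamp segments. Each clamp segment is based at some $w_{4j}$, so it crosses $c_{4j}$ and no other cycle segment.

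By Lemma~\ref{lem:cycle}, the eight base points have the same cyclic order in every outer segment representation of the resulting graph. Every such representation thus has two clamps whose mouths cover the circle. By Lemma~\ref{lem:mouth}, there is no ray representation.
\end{proof}

\begin{theorem}[Downward Rays $\subsetneq$ Rays]\label{thm:downward}
Some ray graph is not a downward ray graph.
\end{theorem}

\begin{proof}
Measure angles in degrees, and let $r(\varphi,\theta)$ be the ray with apex $(\cos\varphi,\sin\varphi)$ and direction $\theta$. Among
\[
a=r(180,0),\qquad b=r(330,150),\qquad a'=r(180,210),\qquad b'=r(330,300),
\]
the intersecting pairs are exactly $ab$, $aa'$, and $bb'$. Add the rotations of these rays by $120$ and $240$ degrees. The twelve directions are the twelve multiples of $30$. On a large circle we get three clamps whose mouths approach the arcs $[0,150]$, $[120,270]$, and $[240,390]$, and so cover the circle.

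For $j=0,\dots,47$, put $\theta_j=7.5j$. Let $c_j=r(\theta_j,\theta_j)$ for odd $j$, and $c_j=r(\theta_j-7.5,\ \theta_j+10)$ for even $j$. Along an even $c_j$, the distance from the origin increases from $1$, and the polar angle runs through $[\theta_j-7.5,\ \theta_j+10)$. So the only odd rays it meets are $c_{j-1}$ and $c_{j+1}$. The even rays are pairwise disjoint, since they are distinct rotations of one ray that meets each circle around the origin at most once. The odd rays are radial and disjoint. Hence the $c_j$ form an induced cycle.

The ray from the origin in direction $30j$ crosses $c_{4j}$, and its polar angle differs by at least $5$ from that of any point on another cycle ray. Scale the twelve rays towards the origin. Once their apices are close enough to it, the ray with direction $30j$ meets $c_{4j}$ and no other cycle ray.

By Lemma~\ref{lem:cycle}, every outer segment representation of the resulting ray graph has three clamps whose mouths cover the circle. By Lemma~\ref{lem:mouth}, there is no representation by downward rays.
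\end{proof}

Theorems~\ref{thm:outer} and~\ref{thm:downward} complete the proof of Theorem~\ref{thm:containment}.

\begin{thebibliography}{99}

\bibitem{AJKS}
T.~Anti\'c, V.~Jel\'{\i}nek, J.~Kratochv\'{\i}l, and P.~Stumpf.
Two results on outer-string graphs.
arXiv:2605.12253, 2026.

\bibitem{CJ}
S.~Cabello and M.~Jej\v{c}i\v{c}.
Refining the hierarchies of classes of geometric intersection graphs.
\emph{Electron. J. Combin.}, 24(1):P1.33, 2017.

\bibitem{CFMTV}
J.~Cardinal, S.~Felsner, T.~Miltzow, C.~Tompkins, and B.~Vogtenhuber.
Intersection graphs of rays and grounded segments.
\emph{J. Graph Algorithms Appl.}, 22(2):273--294, 2018. arXiv:1612.03638.

\bibitem{FG}
S.~Felsner and J.~E. Goodman.
Pseudoline arrangements.
In \emph{Handbook of Discrete and Computational Geometry}, 3rd edition, chapter~5. CRC Press, 2017.

\bibitem{FHS}
L.~Feuilloley, M.~Habib, and A.~Sorondo.
Constrained intersection representations and forbidden patterns.
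arXiv:2611.16849, 2026.

\bibitem{HMWW}
M.~Hoffmann, T.~Miltzow, S.~Weber, and L.~Wulf.
Recognition of unit segment and polyline graphs is $\exists\R$-complete.
arXiv:2401.02172, 2024.

\bibitem{JT}
V.~Jel\'{\i}nek and M.~T\"opfer.
On grounded L-graphs and their relatives.
arXiv:1808.04148, 2018.

\bibitem{KaM}
R.~J. Kang and T.~M\"uller.
Sphere and dot product representations of graphs.
\emph{Discrete Comput. Geom.}, 47(3):548--568, 2012.

\bibitem{KM}
J.~Kratochv\'{\i}l and J.~Matou\v{s}ek.
Intersection graphs of segments.
\emph{J. Combin. Theory Ser. B}, 62(2):289--315, 1994.

\bibitem{Mat}
J.~Matou\v{s}ek.
Intersection graphs of segments and $\exists\R$.
arXiv:1406.2636, 2014.

\bibitem{MM}
C.~McDiarmid and T.~M\"uller.
Integer realizations of disk and segment graphs.
\emph{J. Combin. Theory Ser. B}, 103(1):114--143, 2013.

\bibitem{Mnev}
N.~E. Mn\"ev.
The universality theorems on the classification problem of configuration varieties and convex polytopes varieties.
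In \emph{Topology and Geometry: Rohlin Seminar}, volume 1346 of \emph{Lecture Notes in Math.}, pages 527--543. Springer, 1988.

\bibitem{Ringel}
G.~Ringel.
Teilungen der Ebene durch Geraden oder topologische Geraden.
\emph{Math. Z.}, 64:79--102, 1956.

\bibitem{Shor}
P.~W. Shor.
Stretchability of pseudolines is NP-hard.
In \emph{Applied Geometry and Discrete Mathematics}, volume~4 of \emph{DIMACS Series}, pages 531--554. AMS, 1991.

\bibitem{Sinden}
F.~W. Sinden.
Topology of thin film RC circuits.
\emph{Bell System Tech. J.}, 45(9):1639--1662, 1966.

\end{thebibliography}
\end{document}
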